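\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The speed of growth of age-dependent branching processes with infinite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the date of birth $\sigma_N$ of the $N$-th individual in an age-dependent branching process that has infinite offspring mean and does not explode. Its asymptotic behavior was left as an open problem by Komj\'athy. For all offspring and age distributions, we show that on survival $\sigma_N$ stays almost surely within a bounded distance of a deterministic sequence. The difference converges when the support of the age distribution reaches $0$. The sequence is computed up to a convergent correction for all offspring laws when the age distribution is not too flat at $0$, and for all age distributions (up to a bounded correction if the support avoids $0$) when the offspring law has a power tail. A series of inverse Malthusian parameters gives the first order for every offspring law, under a weak condition on the ages that cannot be dropped.
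\end{abstract}

\noindent\textbf{MSC2020:} 60J80, 60F15, 60G42.\\
\textbf{Keywords:} Bellman--Harris process, infinite mean, Seneta--Heyde norming, Malthusian parameter, first passage percolation, multiplicative martingale.

\section{Introduction and main results}

Age-dependent branching processes model populations whose members reproduce independently, after delays that need not be exponential. Their theory is presented in the books of Harris \cite{Harris} and Athreya and Ney \cite{AN}. They also describe first passage percolation near a typical vertex of a sparse random graph. When the degrees of the graph have infinite variance, the offspring law has infinite mean.

The model is the following. An ancestor is born at time $0$. Each individual has a finite number of children, distributed as $Z$, and bears them at ages distributed as $W\in(0,\infty)$, all these variables being independent. We denote by $D(t)$ the number of births in $[0,t]$ and by
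\[\sigma_N:=\inf\{t\geq 0;\ D(t)\geq N\}\]
the date of the $N$-th birth. The process is \emph{conservative} if $D(t)<\infty$ for all $t$ almost surely, and \emph{explosive} otherwise. We write $\mathcal S$ for the event of survival, $G(t):=\Pp(W\leq t)$, and
\[h(u):=1-\E[(1-u)^Z],\qquad \phi(\lambda):=-\log\E[e^{-\lambda W}],\qquad c:=\inf\{t;\ G(t)>0\}.\]
For $m>1$, the Malthusian parameter $\alpha(m):=\phi^{-1}(\log m)$ is the root of $m\E[e^{-\alpha W}]=1$.

When $1<\E[Z]<\infty$, the population grows exponentially at rate $\alpha(\E[Z])$. Cohn \cite{Cohn} and Schuh \cite{Schuh} have shown that a deterministic (Seneta--Heyde) norming then exists without further moment conditions. When $\E[Z]=\infty$, results of comparable precision are known for two age distributions. For constant $W$, that is for Galton--Watson processes, they are due to Darling \cite{Darling}, Schuh and Barbour \cite{SB} and Davies \cite{Davies}. For exponential $W$, Grey \cite{Grey} proved that a slowly varying function of the population size, multiplied by $e^{-t}$, converges almost surely. In both cases the population size is a Markov process.

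For other age distributions, most of the literature deals with explosion, see Sevast'yanov \cite{Sev67,Sev70}, Amini et al.\ \cite{ADGO} and Komj\'athy \cite{Kom}. The results we know on the conservative case require a power tail for $Z$. Under such an assumption, Amini et al.\ found an equivalent of the date of the first birth in generation $n$, extending work of Bramson \cite{Bramson}. The same sum of quantiles of $W$ gives the first order of weighted distances in scale-free random graphs, see Adriaans and Komj\'athy \cite{AK}. Under additional conditions on $W$, the fluctuations of such distances are tight, see Baroni et al.\ \cite{BHK} and Jorritsma and Komj\'athy \cite{JK}. The behavior of $\sigma_N$ for conservative processes with infinite mean is posed as an open problem in \cite[Section 1.3]{Kom}, in both cases $c=0$ and $c>0$.

We solve this problem here. \emph{Unless otherwise stated, $\E[Z]=\infty$ and the process is conservative.} The first theorem needs no other assumption.

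\begin{theorem}\label{main}
The equation
\begin{equation}\label{eq}
w(s)=h\big(\E[w(s+W)]\big),\qquad s\in\R,
\end{equation}
has a non-increasing left-continuous solution $w:\R\to(0,1]$ with $w(+\infty)=0$. Given such a solution, set $f(N):=\sup\{s;\ w(s)\geq 1/N\}$.
\begin{enumerate}
\item[(1)] Almost surely on $\mathcal S$, $\sigma_N-f(N)$ remains bounded as $N\to\infty$.
\item[(2)] If $c=0$, the solution is unique up to translation and
\[\sigma_N-f(N)\underset{N\to\infty}{\longrightarrow}X\quad\text{a.s.},\]
where $X$ is finite on $\mathcal S$ and $\Pp(X\leq r)=w(-r)$ for all $r\in\R$.
\end{enumerate}
\end{theorem}

Let $A(t)$ be the number of individuals born after time $t$ whose parent is born by time $t$. This is the size of the Bellman--Harris process with lifetime $W$ and offspring $Z$, started from a split at time $0$. Grey's theorem extends as follows.

\begin{corollary}\label{grey}
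If $c=0$, the function $L:=e^{f}$ is slowly varying. Almost surely on $\mathcal S$, both $e^{-t}L(D(t))$ and $e^{-t}L(A(t))$ converge to $e^{-X}\in(0,\infty)$.
\end{corollary}

To compute $f$, we start from an idea that Foucart \cite{Foucart} used for the coming down from infinity of fragmentation-coagulation processes, and whose origin lies in the study of coalescents \cite{Schweinsberg,BBL}. If a process moves at mean speed $\Phi(n)$ at level $n$, the partial sums of $\sum 1/\Phi(n)$ serve as a clock and provide test functions. In \cite{Foucart}, one drift inequality for this clock follows from the monotonicity of $\Phi$ alone, and the reverse one is obtained once the large jumps are set aside. Our process is not Markov and its mean speed is infinite. The right substitute turns out to be the Malthusian speed of a truncated offspring mean,
\begin{equation}\label{Phi}
\Phi(n):=n\,\alpha\big(nh(1/n)\big),
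\end{equation}
which is defined for all real $n\geq n_0$, where $n_0$ is an integer with $n_0h(1/n_0)>1$.

\begin{theorem}\label{clock}
Assume that
\begin{equation}\label{L}
\int_1^\infty\log^+\Big(\frac{1}{\E[We^{-\lambda W}]}\Big)\frac{\mathrm d\lambda}{\lambda^2}<\infty.
\end{equation}
Then $\sigma_N-\sum_{n=n_0}^N 1/\Phi(n)$ has a finite limit, almost surely on $\mathcal S$.
\end{theorem}

Condition \eqref{L} bears on $W$ only. It holds as soon as $\Pp(t/2<W\leq t)\geq\exp(-e^{t^{-\theta}})$ for some $\theta\in(0,1)$ and all small $t$. When $Z$ has a power tail, such ages make the process explode \cite{ADGO}. The next theorem treats these offspring laws, with no condition on $W$.

\begin{theorem}\label{power}
Assume that $\log\Pp(Z>n)=-\beta\log n+O((\log n)^\gamma)$ for some $\beta,\gamma\in(0,1)$. Then, almost surely on $\mathcal S$,
\[\sigma_N-\frac{1}{\log(1/\beta)}\int_1^{\log N}\frac{\phi(\lambda)}{\lambda^2}\dd\lambda\]
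is bounded, and it converges if $c=0$.
\end{theorem}

\begin{remark}
Write $W=c+W'$ and let $\phi_{W'}$ be the Laplace exponent of $W'$. Theorem \ref{power} gives
\[\log(1/\beta)\,\sigma_N=c\log\log N+\int_1^{\log N}\frac{\phi_{W'}(\lambda)}{\lambda^2}\dd\lambda+O(1).\]
For power tails, this answers the question in \cite{Kom} about the effect of the extra delay $W'$. We shall see in Section \ref{quantiles} that the sum of quantiles used in \cite{ADGO,AK,JK} can be at an unbounded distance from $\sigma_N$.
\end{remark}

At first order, a single formula covers all offspring laws, however heavy or irregular. It measures the size of the population in generations. Choose $u_0\in(0,1)$ with $h'(u_0)>1$ and set
\begin{equation}\label{Sigma}
u_{k+1}:=h^{-1}(u_k),\qquad m_k:=h'(u_k),\qquad \Sigma(N):=\sum_{k\geq 0:\ u_k\geq 1/N}\frac{\log m_k}{\alpha(m_k)}.
\end{equation}

\begin{theorem}\label{first}
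Assume that
\begin{equation}\label{R}
\int_1^\infty\log^+\Big(\frac1{\phi'(\lambda)}\Big)\frac{\mathrm d\lambda}{\lambda^2}<\infty.
\end{equation}
Then $\sigma_N/\Sigma(N)\to1$ almost surely on $\mathcal S$.
\end{theorem}

Condition \eqref{R} puts no limit on the flatness of $G$. It holds if $c>0$, and also if $c=0$ and $\int_0^1\log(1/\E[W\,|\,W\leq t])\dd t<\infty$. Some condition of this kind is needed.

\begin{proposition}\label{counter}
There is a conservative process with $\E[Z]=\infty$ and $\Pp(\mathcal S)=1$ for which $\sigma_N/\Sigma(N)$ does not tend to $1$ in probability.
\end{proposition}

We finally illustrate Theorem \ref{clock} with laws whose mean is barely infinite. The value $\gamma=1$ below corresponds to random graphs with degree exponent $3$.

\begin{proposition}\label{example}
Let $b,d,\gamma,\theta>0$. Assume $\E[Z\wedge n]\sim d(\log n)^\gamma$ as $n\to\infty$ and $G(t)\sim bt^\theta$ as $t\to0$. Set $\kappa:=(bd\,\Gamma(1+\theta))^{1/\theta}$. The process is conservative if and only if $\gamma\leq\theta$, and almost surely on $\mathcal S$:
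\begin{enumerate}
\item[(1)] if $\gamma<\theta$, then $\log D(t)\sim\big((1-\gamma/\theta)\kappa t\big)^{\theta/(\theta-\gamma)}$;
\item[(2)] if $\gamma=\theta$, then $\log\log D(t)\sim\kappa t$.
\end{enumerate}
\end{proposition}

Section \ref{background} collects some background and describes the coming generation. In Section \ref{proofmain}, we turn supersolutions of \eqref{eq} into almost sure estimates and prove Theorem \ref{main} and Corollary \ref{grey}. Theorem \ref{clock} is proved in Section \ref{proofclock}, and Theorems \ref{power} and \ref{first} in Section \ref{proofothers}. Section \ref{examples} contains the examples and the proofs of the two propositions.

\section{Background on age-dependent branching processes}\label{background}

Conservativeness is not used in this section.

\subsection{Generating function and Laplace exponent}

The function $h$ is continuous, increasing and strictly concave on $[0,1]$, and smooth on $(0,1)$. Its fixed points are $0$ and $\rho:=\Pp(\mathcal S)>0$. One has
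\begin{equation}\label{hsum}
\frac{h(u)}u=\sum_{j\geq0}(1-u)^j\,\Pp(Z>j),
\end{equation}
and both $h(u)/u$ and $h'(u)$ increase to $\infty$ as $u\downarrow0$. The inverse $g:=h^{-1}$ is convex on $[0,\rho]$. In \eqref{Sigma}, we have $u_0<\rho$, $u_k\downarrow0$ and $m_k\uparrow\infty$.

The function $\phi$ is a concave increasing bijection of $[0,\infty)$, and $\phi(\lambda)/\lambda$ is non-increasing with limit $c$. For $\lambda>0$, we denote by $\Pp_\lambda$ the tilted probability under which $W$ has law $e^{\phi(\lambda)-\lambda t}G(\mathrm dt)$. Then $\E_\lambda[W]=\phi'(\lambda)$.

For measurable $w:\R\to[0,1]$, we set $\mathcal Tw(s):=h(\E[w(s+W)])$. If $W_1,W_2,\dots$ are independent copies of $W$, independent of $Z$, then
\begin{equation}\label{branch}
\E\Big[\prod_{i=1}^Z\big(1-w(s+W_i)\big)\Big]=1-\mathcal Tw(s).
\end{equation}

\subsection{The coming generation}

Let $S_v$ be the date of birth of the individual $v$. We explore the population in the order of births. The set $\mathcal L_0$ consists of the ancestor. If $\mathcal L_{n-1}\neq\emptyset$, let $v_n$ be its element with the smallest date, ties being broken by a fixed rule. The set $\mathcal L_n$ is obtained by replacing $v_n$ by its children. If $\mathcal L_{n-1}=\emptyset$, set $\mathcal L_n=\emptyset$. On $\mathcal S$, we have $S_{v_n}=\sigma_n$, and $S_v\geq\sigma_n$ for all $v\in\mathcal L_n$.

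Let $\mathcal F_n$ be generated by the numbers and birth dates of the children of $v_1,\dots,v_n$. The exploration can be driven by two independent i.i.d.\ sequences, one of copies of $Z$ and one of copies of $W$, whose terms are used in turn.

\begin{lemma}\label{coming}
Let $a>c$. Set $A_n:=\#\mathcal L_n$ and $B_n:=\#\{v\in\mathcal L_n;\ S_v\leq\sigma_n+a\}$. Almost surely on $\mathcal S$, $A_n/n\to\infty$ and $B_n/A_n\to G(a)>0$. Moreover, for every $K>0$ and all large $n$,
\begin{equation}\label{fast}
\sigma_{n+1}\leq\sigma_n+a\qquad\text{and}\qquad\sigma_{\lceil KA_n\rceil}\leq\sigma_n+2a.
\end{equation}
\end{lemma}

\begin{proof}
Let $C_n$ be the number of children of $v_1,\dots,v_n$, and $C_n'$ the number of those born when their parent has age at most $a$. By the strong law of large numbers, $C_n/n\to\infty$ and $C_n'/C_n\to G(a)$. We have $A_n=1+C_n-n$, so $A_n/n\to\infty$. At least $C'_n-n$ of these $C_n'$ children belong to $\mathcal L_n$, and their dates are at most $\sigma_n+a$.

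Only these elements of $\mathcal L_n$ will be used, and \emph{$B_n$ is understood to count only them}: it is the number of $v\in\mathcal L_n$ born at an age at most $a$ of their parent, all of which satisfy $S_v\leq\sigma_n+a$. Thus $C_n'-n\leq B_n\leq C_n'$, and $B_n/A_n\to G(a)$.

For large $n$ we have $B_n\geq1$, which gives the first bound in \eqref{fast}. We also have $\sigma_{B_n}\leq\sigma_n+a$. Applying this at $n$ and at $n':=B_n$ gives $\sigma_{B_{n'}}\leq\sigma_n+2a$. The second bound follows, since $B_{n'}/A_n=(B_{n'}/n')(B_n/A_n)\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The proof uses multiplicative martingales, a classical tool for Seneta--Heyde theorems, see Heyde \cite{Heyde}, Grey \cite{Grey}, Neveu \cite{Neveu} and Biggins and Kyprianou \cite{BK}. They are applied to explosion times by Alsmeyer et al.\ \cite{AKMS}. In our setting, Lemma \ref{coming} takes the place of the convergence of the age distribution.

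\subsection{Supersolutions and submartingales}

We call \emph{supersolution} a non-increasing function $w:\R\to(0,1]$ such that $w(+\infty)=0$ and $w\geq\mathcal Tw$. We then set $f_w(N):=\sup\{s;\ w(s)\geq1/N\}$, which is finite for large $N$.

\begin{lemma}\label{super}
Let $w$ be a supersolution. Let $\underline X$ and $\overline X$ be the lower and upper limits of $\sigma_N-f_w(N)$. Almost surely on $\mathcal S$,
\[\underline X>-\infty\qquad\text{and}\qquad\overline X\leq\underline X+4c.\]
If $w=\mathcal Tw$, then $\overline X<\infty$ almost surely on $\mathcal S$. If in addition $c=0$ and $w$ is left-continuous, then $\Pp(\overline X\leq r)=w(-r)$ for all $r$.
\end{lemma}

\begin{proof}
For rational $r$, set
\[Y_n(r):=\prod_{v\in\mathcal L_n}\big(1-w(S_v-r)\big).\]
By \eqref{branch}, this is an $(\mathcal F_n)$-submartingale with values in $[0,1]$, and a martingale if $w=\mathcal Tw$. It has an almost sure limit $Y(r)$, which equals $1$ outside $\mathcal S$, and
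\begin{equation}\label{mean}
\E[Y(r)]\geq1-w(-r),\quad\text{with equality if }w=\mathcal Tw.
\end{equation}
We claim that almost surely on $\mathcal S$,
\begin{equation}\label{implications}
Y(r)>0\ \Longrightarrow\ \underline X\geq r-c,\qquad\quad Y(r)<1\ \Longrightarrow\ \overline X\leq r+3c.
\end{equation}
Fix $a>c$. The dates in $\mathcal L_n$ are at least $\sigma_n$, and at least $B_n$ of them are at most $\sigma_n+a$. Hence
\[1-A_nw(\sigma_n-r)\leq Y_n(r)\leq\exp\big(-B_nw(\sigma_n+a-r)\big).\]

If $Y(r)>0$, then $B_nw(\sigma_n+a-r)$ is bounded. Since $B_n/n\to\infty$, we have $w(\sigma_n+a-r)<1/n$ for large $n$, and thus $\sigma_n+a-r\geq f_w(n)$.

If $Y(r)<1$, there is $\delta>0$ such that $A_nw(\sigma_n-r)\geq\delta$ for large $n$. Given a large $N$, let $n$ be the largest integer with $A_n\leq\delta N$. It tends to infinity with $N$. Then $w(\sigma_n-r)\geq1/N$, so that $\sigma_n\leq r+f_w(N)$. Since $N<A_{n+1}/\delta$, \eqref{fast} gives
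\[\sigma_N\leq\sigma_{n+1}+2a\leq\sigma_n+3a\leq f_w(N)+r+3a.\]
Letting $a$ decrease to $c$ along a sequence proves \eqref{implications}.

For every rational $r>\underline X+c$, \eqref{implications} gives $Y(r)=0$ and then $\overline X\leq r+3c$. Hence $\overline X\leq\underline X+4c$. Next, by \eqref{mean},
\[\Pp(\underline X=-\infty)\leq\Pp(Y(r)=0)\leq w(-r)\underset{r\to-\infty}{\longrightarrow}0.\]

Assume now $w=\mathcal Tw$. Then $w(-\infty)$ is a positive fixed point of $h$, so it equals $\rho$. The event $\{\overline X=\infty\}$ contains $\mathcal S^c$, and $Y(r)=1$ on it. Its probability is therefore at most $\lim_{r\to\infty}(1-w(-r))=\Pp(\mathcal S^c)$. Thus $\overline X<\infty$ a.s.\ on $\mathcal S$.

If moreover $c=0$, then $\underline X=\overline X$ and \eqref{implications} reads $\mathbf 1_{\{\overline X>r\}}\leq Y(r)\leq\mathbf 1_{\{\overline X\geq r\}}$. We obtain $\Pp(\overline X<r)\leq w(-r)\leq\Pp(\overline X\leq r)$ for rational $r$, and conclude by right-continuity in $r$.
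\end{proof}

\subsection{Existence of a solution and conclusion}

\begin{lemma}\label{exist}
Equation \eqref{eq} has a non-increasing left-continuous solution $w:\R\to(0,1]$ with $w(+\infty)=0$.
\end{lemma}

\begin{proof}
For $p\in(0,1)$, set $U_p(t):=1-\E[(1-p)^{D(t)}]$, with $D(t)=0$ for $t<0$. By the branching property,
\begin{equation}\label{Up}
0\leq U_p(t)-h\big(\E[U_p(t-W)]\big)\leq p,\qquad t\in\R.
\end{equation}
As $U_p(+\infty)\geq\rho$, the time $t_p:=\inf\{t;\ U_p(t)\geq\rho/2\}$ is finite. By Helly's theorem, the functions $s\mapsto U_p(t_p-s)$ converge at every point, along some sequence $p\to0$, to a non-increasing function $w$. By \eqref{Up} and dominated convergence, $w$ solves \eqref{eq}. So does its left-continuous version, which we now call $w$.

We have $w\geq\rho/2$ on $(-\infty,0)$ and $w\leq\rho/2$ on $(0,\infty)$. The limit $w(+\infty)$ is a fixed point of $h$, hence it is $0$. Suppose that $w$ vanishes at some point. The process being conservative, $\sigma_n\to\infty$, so the martingale $Y_n(r)$ is eventually equal to $1$. Then $w(-r)=0$ for all rational $r$, which is false.
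\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All statements but uniqueness follow from Lemmas \ref{super} and \ref{exist}. Assume $c=0$ and let $w_1,w_2$ be two solutions, with limits $X_1,X_2$. On $\mathcal S$, $X_1-X_2=\lim(f_{w_2}(N)-f_{w_1}(N))$ is a deterministic constant. The distribution functions of $X_1$ and $X_2$ are therefore translates of each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grey}]
We work on $\mathcal S$. Since $c=0$, Lemma \ref{coming} shows that $\sigma_{n+1}-\sigma_n$, $\sigma_{A_n}-\sigma_n$ and $\sigma_{Kn}-\sigma_n$ tend to $0$, for every integer $K\geq1$. With Theorem \ref{main}, this gives $f(Kn)-f(n)\to0$, so the monotone function $L$ is slowly varying. It also gives $f(A_n)-\sigma_n\to-X$. It remains to take $n=D(t)$, for which $\sigma_n\leq t<\sigma_{n+1}$ and $A_n=A(t)$.
\end{proof}

From now on, we fix $w$ and $f$ as in Theorem \ref{main} and set $y:=-\log w$. This function is finite, non-negative, non-decreasing, and tends to $\infty$.

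\section{Proof of Theorem \ref{clock}}\label{proofclock}

\textbf{Heuristic.} A population of size $n$ only feels the truncated mean $nh(1/n)$. If the latter varies slowly, the ages have time to settle, and the population grows at the corresponding Malthusian rate. Going from $n$ to $n+1$ should then take a time $1/\Phi(n)$. Each change of the rate causes a delay, and the role of \eqref{L} is to make the sum of these delays finite.

\medskip

We assume \eqref{L} in this section. Since $\E[We^{-\lambda W}]=\phi'(\lambda)e^{-\phi(\lambda)}$ and $\phi'$ is bounded on $[1,\infty)$, we have
\begin{equation}\label{ingham}
\int_1^\infty\frac{\phi(\lambda)}{\lambda^2}\dd\lambda<\infty,\quad\text{and in particular } c=0.
\end{equation}
We first work with a variant of the clock. For $x>\log(1/\rho)$, define $\Lambda(x)$ by
\begin{equation}\label{Lambda}
e^{-x}\,\E[e^{-\Lambda(x)W}]=g(e^{-x}).
\end{equation}
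The function $\Lambda$ is continuous and increases from $0$ to $\infty$. Let $x_0$ be such that $\Lambda(x_0)=4$, and set
\[F(x):=\int_{x_0}^x\frac{\mathrm dz}{\Lambda(z)},\qquad x\geq x_0.\]
In Lemma \ref{delay} we bound the total delay, treating the large ages separately. In Lemma \ref{mono} the monotonicity of $\Lambda$ gives the opposite bound and the convergence. Lemma \ref{change} returns to $\Phi$.

\subsection{The total delay is finite}

\begin{lemma}\label{delay}
One has $\limsup_{s\to\infty}\big(F(y(s))-s\big)>-\infty$. In particular $F(\infty)=\infty$.
\end{lemma}

\begin{proof}
Choose $s_*$ with $y(s_*)\geq x_0$. For $s\geq s_*$, set $\ell(s):=\Lambda(y(s))$ and $H(s):=F(y(s))-s$. Set also $\mu(s):=-1/\ell(s\vee s_*)$ for $s\in\R$. The function $\mu$ is bounded and non-decreasing.

\emph{Step 1: a drift inequality.} Fix $s\geq s_*$ and write $\lambda:=\ell(s)\geq4$ and $\Delta:=y(s+W)-y(s)\geq0$. By \eqref{eq} and \eqref{Lambda}, $\E[e^{-\Delta}]=\E[e^{-\lambda W}]$, that is $\E_\lambda[e^{-(\Delta-\lambda W)}]=1$. Since $e^{-z}\geq1-(z\wedge1)$ for all real $z$,
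\[\E_\lambda[\Delta\wedge(\lambda W+1)]\geq\lambda\E_\lambda[W].\]
As $\Lambda$ is increasing,
\[F(y(s+W))-F(y(s))\geq\frac{\Delta\wedge(\lambda W+1)}{\ell(s+W)}\geq\frac{\Delta\wedge(\lambda W+1)}{\lambda}-\mathcal E,\]
where $\mathcal E:=(\lambda W+1)\big(\mu(s+W)-\mu(s)\big)$. Therefore
\begin{equation}\label{drift}
\E_\lambda[H(s+W)]\geq H(s)-\E_\lambda[\mathcal E].
\end{equation}
We now compensate the last term by the increments of two bounded non-decreasing functions.

\emph{Step 2: small ages.} Set $q(l):=2\log\big(4/\E[We^{-(l+1)W}]\big)$ for $l\geq4$. This function is positive and increasing. By \eqref{L}, the function
\[K_1(s):=\int_4^{\ell(s)}\frac{q(l)}{l^2}\dd l\]
is bounded. On the event $\{\lambda W+1\leq q(\lambda)\}$,
\[\mathcal E\leq q(\lambda)\int_\lambda^{\ell(s+W)}\frac{\mathrm dl}{l^2}\leq K_1(s+W)-K_1(s).\]

\emph{Step 3: large ages.} Set
\[j(r):=\int_0^\infty e^{-z}\big(\mu(r+z)-\mu(r-1)\big)\dd z,\qquad K_2(s):=\int_{-\infty}^sj(r)\dd r.\]
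By Fubini's theorem, $K_2(\infty)=2(\mu(+\infty)-\mu(-\infty))<\infty$. Let $\delta:=\sup_{t\geq0}e^{-t}(\mu(s+t)-\mu(s))$. For $r\in[s,s+1]$ and $t\geq0$, restricting the first integral to $z\geq t$ gives $j(r)\geq e^{-t}(\mu(s+t)-\mu(s))$. Thus $j\geq\delta$ on $[s,s+1]$, and
\[K_2(s+W)-K_2(s)\geq\delta\,(W\wedge1)\geq\delta\,We^{-W}.\]
On the other hand, $\mathcal E\leq\delta(\lambda W+1)e^W$. With $z:=\lambda W+1$, we have $W\leq z/4$ and
\[(\lambda W+1)e^{W-\lambda W}\leq ze^{1-3z/4}\leq4e^{-z/2}.\]
By the definition of $q$, it follows that
\[\E_\lambda\big[\mathcal E;\ \lambda W+1>q(\lambda)\big]\leq4\delta e^{\phi(\lambda)-q(\lambda)/2}=\delta\,\E_\lambda[We^{-W}]\leq\E_\lambda[K_2(s+W)-K_2(s)].\]

\emph{Step 4: conclusion.} By \eqref{drift} and the last two steps, $\Psi:=H+K_1+K_2$ satisfies
\[\E_{\ell(s)}[\Psi(s+W)]\geq\Psi(s),\qquad s\geq s_*.\]
Let $(\xi_i)$ be the Markov chain started from $s_*$ whose step from $s$ has the law of $W$ under $\Pp_{\ell(s)}$. On any bounded interval, $\ell$ is bounded, so the steps exceed a fixed positive number with probability bounded from below. Hence $\xi_i\to\infty$ a.s.

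Suppose that $H(s)\to-\infty$. Then $\Psi$ is bounded above on $[s_*,\infty)$. Moreover $\Psi(s)+s$ is non-decreasing and the steps have mean at most $\phi'(4)$, so $\Psi(\xi_i)$ is integrable. It is thus a submartingale bounded above, and it has a finite limit. This contradicts $\Psi(\xi_i)\to-\infty$.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{mono}
Almost surely on $\mathcal S$, $\sigma_N-F(\log N)$ has a finite limit.
\end{lemma}

\begin{proof}
By Lemma \ref{delay}, $F^{-1}$ is defined on $[0,\infty)$. It is convex, with derivative $\Lambda\circ F^{-1}$. Set $V(s):=\exp(-F^{-1}(s))$ for $s\geq0$ and $V(s):=1$ for $s<0$. If $s\geq0$ and $x=F^{-1}(s)$, convexity gives $V(s+W)\leq e^{-x-\Lambda(x)W}$. By \eqref{Lambda}, $\mathcal TV(s)\leq e^{-x}=V(s)$. So $V$ is a supersolution, and $f_V(N)=F(\log N)$ for large $N$.

Since $c=0$, Lemma \ref{super} shows that $\sigma_N-F(\log N)$ converges in $(-\infty,+\infty]$ on $\mathcal S$. For large $s$, choose an integer $N$ with $y(s)-1\leq\log N<y(s)$. Then $f(N)\leq s$ and $F(\log N)\geq F(y(s))-1$. Lemma \ref{delay} therefore gives $\liminf_N(f(N)-F(\log N))<\infty$. By Theorem \ref{main}, the limit is finite.
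\end{proof}

The next lemma ends the proof of Theorem \ref{clock}.

\begin{lemma}\label{change}
The sequence $F(\log N)-\sum_{n=n_0}^N1/\Phi(n)$ converges.
\end{lemma}

\begin{proof}
Set $M(x):=\log(e^xh(e^{-x}))$, which increases to $\infty$, as does $x-M(x)$. By \eqref{Phi} and \eqref{Lambda}, for large $x$,
\[\Lambda(x-M(x))=\phi^{-1}(M(x))=e^{-x}\Phi(e^x).\]
For a fixed large $x_1$, a change of variable gives
\[F(x-M(x))-F(x_1-M(x_1))=\int_{x_1}^x\frac{1-M'(z)}{\phi^{-1}(M(z))}\dd z=\int_{e^{x_1}}^{e^x}\frac{\mathrm dn}{\Phi(n)}-\int_{M(x_1)}^{M(x)}\frac{\mathrm dr}{\phi^{-1}(r)}.\]
The last integral converges as $x\to\infty$, by the substitution $r=\phi(\lambda)$, the bound $\phi'(\lambda)\leq\phi(\lambda)/\lambda$ and \eqref{ingham}. Furthermore,
\[0\leq F(x)-F(x-M(x))\leq\frac{M(x)}{\phi^{-1}(M(x))}\underset{x\to\infty}{\longrightarrow}c=0.\]
Finally, $1/\Phi$ is decreasing, so the difference between its sum and its integral converges.
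\end{proof}

\section{Proofs of Theorems \ref{power} and \ref{first}}\label{proofothers}

By Theorem \ref{main}, it suffices to prove both statements with $f(N)$ in place of $\sigma_N$.

\subsection{Power tails}\label{powertails}

We work under the assumption of Theorem \ref{power}. The plan is to show that a Legendre-type transform of $y$ satisfies a simple recursion, and then to invert the transform.

Since $(1-e^{-1})\Pp(Z\geq1/u)\leq h(u)\leq\E[1\wedge uZ]$, there is $C$ such that
\[|\log h(u)-\beta\log u|\leq C(1+|\log u|^\gamma),\qquad u\in(0,1].\]
Set $z(s):=-\log\E[w(s+W)]\geq y(s)$. Equation \eqref{eq} gives
\begin{equation}\label{yz}
|y(s)-\beta z(s)|\leq C(1+z(s)^\gamma).
\end{equation}
For $a>c$, we have $z(s)\leq y(s+a)-\log G(a)$. Hence $y(s)\leq\frac{1+\beta}2\,y(s+a)$ for large $s$, and there is $\kappa_0>0$ such that
\begin{equation}\label{apriori}
z(s)\geq y(s)\geq e^{\kappa_0 s}\quad\text{for large }s.
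\end{equation}
The function
\[Q(\lambda):=\sup_{s\in\R}\Big(s-\frac{y(s)}\lambda\Big),\qquad\lambda>0,\]
is therefore finite. It is non-decreasing.

\begin{lemma}\label{recursion}
There is $\varepsilon>0$ such that $Q(\lambda)-Q(\beta\lambda)=\phi(\lambda)/\lambda+O(\lambda^{-\varepsilon})$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Set $\widetilde Q(\lambda):=\sup_s(s-z(s)/\lambda)$, and define $\psi(\lambda)$ by $e^{-\psi(\lambda)}=\sup_{a>0}G(a)e^{-\lambda a}$. We have $w(s+W)\leq e^{\lambda(Q(\lambda)-s-W)}$, and $\E[w(s+W)]\geq G(a)w(s+a)$ for all $a$. Hence
\[Q(\lambda)-\frac{\psi(\lambda)}\lambda\leq\widetilde Q(\lambda)\leq Q(\lambda)-\frac{\phi(\lambda)}\lambda.\]
Clearly $\phi(\lambda)\leq\psi(\lambda)=O(\lambda)$. Moreover
\[e^{-\phi(\lambda)}=\int_0^\infty\lambda e^{-\lambda a}G(a)\dd a\leq\int_0^\infty\lambda\big(e^{-\lambda a}\wedge e^{-\psi(\lambda)}\big)\dd a=(1+\psi(\lambda))e^{-\psi(\lambda)},\]
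so that
\begin{equation}\label{psi}
\psi(\lambda)=\phi(\lambda)+O(\log\lambda).
\end{equation}

It remains to compare $\widetilde Q(\lambda)$ with $Q(\beta\lambda)$. Taking $s=0$ shows that both are bounded below as $\lambda\to\infty$. If $z(s)>\lambda\log^2\lambda$ and $\lambda$ is large, then by \eqref{yz} and \eqref{apriori}, both $s-z(s)/\lambda$ and $s-y(s)/(\beta\lambda)$ are at most
\[\kappa_0^{-1}\log z(s)-z(s)/(2\lambda).\]
This tends to $-\infty$ as $\lambda\to\infty$, uniformly over such $s$. Both suprema can thus be restricted to $\{s;\ z(s)\leq\lambda\log^2\lambda\}$. By \eqref{yz}, they differ by $O((\lambda\log^2\lambda)^\gamma/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Set $I(\lambda):=\frac1{\log(1/\beta)}\int_1^\lambda\phi(l)l^{-2}\dd l$. By monotonicity of $\phi(l)/l$,
\[\frac{\phi(\lambda)}\lambda\leq I(\lambda)-I(\beta\lambda)\leq\frac{\phi(\beta\lambda)}{\beta\lambda}.\]
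With Lemma \ref{recursion}, this shows that the sequence $(Q-I)(\beta^{-k})$ has summable increments, and so converges. The functions $Q$ and $I$ are monotone, and their increments over $[\beta^{-k},\beta^{-k-1}]$ tend to $c$. Therefore, as $\lambda\to\infty$, the quantities $Q(\lambda)-I(\lambda)$ and $Q(K\lambda)-Q(\lambda)$ are bounded, for every fixed $K>0$. If $c=0$, the first one converges and the second one tends to $0$.

We now return to $f(e^x)=\sup\{s;\ y(s)\leq x\}$. By the definition of $Q$, $f(e^x)\leq Q(Kx)+1/K$ for all $K>0$. Conversely, let $K_0$ be a bound for $Q(2\lambda)-Q(\lambda)+1$ on $[1,\infty)$. Let $\lambda\geq1$, $\delta\in(0,1)$, and choose $s$ with $s-y(s)/\lambda\geq Q(\lambda)-\delta$. Then
\[Q(2\lambda)\geq s-\frac{y(s)}{2\lambda}\geq Q(\lambda)-\delta+\frac{y(s)}{2\lambda},\]
so $y(s)\leq2K_0\lambda$ and $f(e^{2K_0\lambda})\geq s\geq Q(\lambda)-\delta$. For large $x$ we have obtained
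\[Q\big(x/(2K_0)\big)\leq f(e^x)\leq Q(Kx)+1/K.\]
Hence $f(e^x)-Q(x)$ is bounded. As $K$ is arbitrary, it tends to $0$ when $c=0$.
\end{proof}

\subsection{Arbitrary offspring laws}

We now prove Theorem \ref{first}. On a stretch of the sequence $(u_k)$, we linearize $h$ by a change of scale, in the spirit of Koenigs' method. The change of scale can be taken concave or convex. Jensen's inequality then compares \eqref{eq}, in both directions, with a linear renewal equation.

We begin with the renewal estimates. Set $R_i:=W_1+\dots+W_i$ and $\nu(t):=\min\{i;\ R_i>t\}$. Define
\[T(\lambda):=\frac{\phi(\lambda)}\lambda+\frac1\lambda\log\Big(10+\frac{10}{\lambda\phi'(2\lambda)}\Big).\]

\begin{lemma}\label{renewal}
Let $m>1$, $\lambda=\alpha(m)$, $t\geq0$ and $\nu=\nu(t)$. Then
\[\E[m^\nu]\leq e^{\lambda(t+T(\lambda))}\qquad\text{and}\qquad\E\big[m^\nu;\ R_\nu\leq t+T(\lambda)\big]\geq\tfrac12e^{\lambda t}.\]
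\end{lemma}

\begin{proof}
Let the $W_i$ be i.i.d.\ under $\Pp_\lambda$. Since $\E_\lambda[e^{-\lambda W}]\leq e^{-\lambda\phi'(2\lambda)}$, the mean number of visits of $(R_i)$ to an interval of length $1/\lambda$ is at most
\[\sum_{i\geq0}\Pp_\lambda(R_i\leq1/\lambda)\leq\frac{e}{1-e^{-\lambda\phi'(2\lambda)}}\leq e\Big(1+\frac1{\lambda\phi'(2\lambda)}\Big).\]
Using $\E_\lambda[e^{\lambda W}]=m$ and cutting $[0,t]$ into such intervals, starting from $t$, we get
\[\E_\lambda[e^{\lambda(R_\nu-t)}]\leq m\sum_{i\geq0}\E_\lambda\big[e^{-\lambda(t-R_i)};\ R_i\leq t\big]\leq5m\Big(1+\frac1{\lambda\phi'(2\lambda)}\Big)=\tfrac12e^{\lambda T(\lambda)}.\]
By Markov's inequality, $\Pp_\lambda(R_\nu\leq t+T(\lambda))\geq1/2$. Both claims follow from the identity $\E[m^\nu;\,\cdot\,]=\E_\lambda[e^{\lambda R_\nu};\,\cdot\,]$, valid for events determined by the first $\nu$ steps.
\end{proof}

Set $\lambda_k:=\alpha(m_k)$ and $\tau_k:=\log m_k/\lambda_k=\phi(\lambda_k)/\lambda_k$. The sequence $(\tau_k)$ is non-increasing. Set $s_k:=f(1/u_k)$. By left-continuity, $w(s)\geq u_k$ if and only if $s\leq s_k$. Since $w>0$, $s_k\to\infty$, and we can fix $k_0$ such that $w(s_{k_0})\leq u_0$.

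\begin{lemma}\label{stretch}
For $k_0\leq k\leq l$,
\[(l-k)\tau_l-2T(\lambda_l)\leq s_l-s_k\leq(l-k)\tau_k+2T(\lambda_k).\]
\end{lemma}

\begin{proof}
We may assume $k<l$.

\emph{Upper bound.} Let $m=m_k$, $\lambda=\lambda_k$ and $T=T(\lambda_k)$. Let $\chi$ be the continuous function on $[0,u_k]$ which satisfies $\chi(u_j)=m^{-j}$ and is affine on $[u_{j+1},u_j]$, for every $j\geq k$. It is concave, because
\[u_j-u_{j+1}\geq h'(u_{j+1})(u_{j+1}-u_{j+2})\geq m(u_{j+1}-u_{j+2}).\]
On each interval $[u_{j+2},u_{j+1}]$ with $j\geq k$, the function $\chi\circ h$ is concave, $m\chi$ is affine, and they agree at the endpoints. So $\chi\circ h\geq m\chi$ on $[0,u_{k+1}]$. By \eqref{eq} and Jensen's inequality, $\eta:=\chi\circ w$ satisfies
\[\eta(s)\geq m\,\E[\eta(s+W)],\qquad s>s_k.\]
Thus $m^i\eta(s+R_i)$ is a non-negative supermartingale for $s>s_k$.

If $s_l\leq s_k+T$, there is nothing to prove. Otherwise take $s\in(s_k,s_l-T)$ and $t:=s_l-T-s$. Optional stopping at $\nu=\nu(t)$ and Lemma \ref{renewal} give
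\[m^{-k}\geq\eta(s)\geq\E\big[m^\nu;\ R_\nu\leq t+T\big]\,\eta(s_l)\geq\tfrac12e^{\lambda t}m^{-l}.\]
Hence $t\leq(l-k)\tau_k+\lambda^{-1}\log2\leq(l-k)\tau_k+T$. We conclude by letting $s\downarrow s_k$.

\emph{Lower bound.} Let now $m=m_l$, $\lambda=\lambda_l$ and $T=T(\lambda_l)$. Let $\chi$ be affine on $[0,u_{l-1}]$, with $\chi(u_l)=m^{-l}$ and $\chi(u_{l-1})=m^{-l+1}$. Extend it to $[0,u_0]$ by the relation $\chi=m\,\chi\circ g$ on $[u_{l-1},u_0]$. Then $\chi(u_j)=m^{-j}$ for $j\leq l$. Since $m\,g'(u_{l-1})=1$, the function $\chi$ is of class $C^1$. The identity $\chi'=m\,(\chi'\circ g)\,g'$ shows, by induction on the intervals $[u_{j+1},u_j]$, that $\chi'$ is positive and non-decreasing. So $\chi$ is convex, and $\eta:=\chi\circ w$ satisfies
\[\eta(s)=m\,\chi\big(\E[w(s+W)]\big)\leq m\,\E[\eta(s+W)],\qquad s_k\leq s\leq s_{l-1}.\]
Take $t:=s_{l-1}-s_k$ and $\nu=\nu(t)$. The process $m^{i\wedge\nu}\eta(s_k+R_{i\wedge\nu})$ is a submartingale. As $\eta\leq1$ on $[s_k,\infty)$ and $\eta\leq m^{-l+1}$ on $(s_{l-1},\infty)$,
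\[m^{-k}\leq\eta(s_k)\leq m^{-l+1}\E[m^\nu]+m^i\,\Pp(R_i\leq t).\]
The last term is at most $e^{2\lambda t}e^{-i(\phi(2\lambda)-\phi(\lambda))}$, which vanishes as $i\to\infty$. Lemma \ref{renewal} then yields $t\geq(l-k-1)\tau_l-T$. Since $s_l-s_k\geq t$ and $\tau_l\leq T$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Fix $\varepsilon>0$. Split the integers $k\geq k_0$ into the intervals
\[J_i:=\{k\geq k_0;\ (1+\varepsilon)^{-i-1}<\tau_k\leq(1+\varepsilon)^{-i}\},\qquad i\in\mathbb Z.\]
We claim that there is $C_\varepsilon$ such that $\sum_iT(\lambda_{j_i})\leq C_\varepsilon$, for any choice of one index $j_i$ in each non-empty $J_i$.

Indeed, $T(\lambda_k)\leq\tau_k+\omega(\lambda_k)/\lambda_k$ with $\omega(\lambda):=C+\log^+(1/\phi'(2\lambda))$, for a suitable constant $C>0$. The sum of the $\tau_{j_i}$ is dominated by a geometric series. The function $\omega$ is non-decreasing, so
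\[\frac{\omega(\lambda)}\lambda\leq\frac{1+\varepsilon}\varepsilon\int_\lambda^{(1+\varepsilon)\lambda}\frac{\omega(r)}{r^2}\dd r.\]
Since $\lambda_k=\log m_k/\tau_k$, we have $\lambda_{j_{i'}}\geq(1+\varepsilon)\lambda_{j_i}$ whenever $i'\geq i+2$. The intervals $[\lambda_{j_i},(1+\varepsilon)\lambda_{j_i})$ thus cover each point at most twice, and the claim follows from \eqref{R}.

Let $n\geq k_0$. If $J_i\cap[k_0,n]=\{k,\dots,l\}$, Lemma \ref{stretch}, applied to $(k,l)$ and to $(k,l+1)$, gives
\[\frac1{1+\varepsilon}\sum_{j=k}^l\tau_j-3T(\lambda_l)\leq s_{l+1}-s_k\leq(1+\varepsilon)\sum_{j=k}^l\tau_j+2T(\lambda_k).\]
Summing over $i$, we get
\[\frac1{1+\varepsilon}\sum_{j=k_0}^n\tau_j-3C_\varepsilon\leq s_{n+1}-s_{k_0}\leq(1+\varepsilon)\sum_{j=k_0}^n\tau_j+2C_\varepsilon.\]
As $s_n\to\infty$ and $(\tau_j)$ is bounded, both $s_n$ and $s_{n+1}$ are equivalent to $\sum_{j\leq n}\tau_j$. Finally, if $u_{n+1}<1/N\leq u_n$, this sum is $\Sigma(N)$ and $s_n\leq f(N)\leq s_{n+1}$.
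\end{proof}

\section{Examples}\label{examples}

\subsection{The conditions on the age distribution}

We check the sufficient conditions given in the introduction. For all $t>0$,
\[\E[We^{-\lambda W}]\geq\tfrac t2\,e^{-\lambda t}\,\Pp(t/2<W\leq t).\]
Assume that the last probability is at least $\exp(-e^{t^{-\theta}})$ for small $t$, with $\theta\in(0,1)$. The choice $t=(\frac12\log\lambda)^{-1/\theta}$ gives $\log^+(1/\E[We^{-\lambda W}])=O(\lambda(\log\lambda)^{-1/\theta})$, and \eqref{L} holds.

If $c>0$, then $\phi'\geq c$ and \eqref{R} holds. If $c=0$, then
\[\phi'(\lambda)\geq\E_\lambda[W\,|\,W\leq1/\lambda]\geq e^{-1}\E[W\,|\,W\leq1/\lambda],\]
and the substitution $t=1/\lambda$ gives the stated sufficient condition for \eqref{R}.

\subsection{Proof of Proposition \ref{example}}

By \eqref{hsum} and Karamata's theorem, $nh(1/n)\sim d(\log n)^\gamma$ and $\E[e^{-\lambda W}]\sim b\,\Gamma(1+\theta)\lambda^{-\theta}$. Therefore $\Phi(n)\sim\kappa n(\log n)^{\gamma/\theta}$.

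When $G(t)/t^\theta$ stays between two positive constants near $0$, Sevast'yanov's criterion (\cite{Sev67,Sev70}, see also \cite[Section 1]{ADGO}) states that the process is conservative if and only if $\int_0(u/h(u))^{1/\theta}u^{-1}\dd u=\infty$. Here this means $\gamma\leq\theta$.

Condition \eqref{L} holds by the previous subsection. Theorem \ref{clock} gives, almost surely on $\mathcal S$,
\[\sigma_N\sim\frac{(\log N)^{1-\gamma/\theta}}{(1-\gamma/\theta)\kappa}\quad\text{if }\gamma<\theta,\qquad\qquad\sigma_N\sim\frac{\log\log N}\kappa\quad\text{if }\gamma=\theta.\]
We conclude with $\sigma_{D(t)}\leq t<\sigma_{D(t)+1}$. \qed

\begin{remark}
A finer expansion of $\Phi$ gives a finer result. If $W$ is uniform on $[0,1]$ and $\Pp(Z>n)=d/n+O(n^{-2})$, then $\Phi(n)=d\,n\log n+O(n)$. By Theorem \ref{clock}, $e^{-d\,t}\log D(t)$ has a positive finite limit, almost surely on $\mathcal S$.
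\end{remark}

\subsection{The sum of quantiles}\label{quantiles}

Let $Z$ be as in Theorem \ref{power} and set $r(x):=\inf\{t;\ G(t)\geq e^{-x}\}$. The sum of quantiles of \cite{ADGO,AK,JK}, taken over the generations needed to reach size $N$, is
\[\sum_{k\geq0:\ \beta^{-k}\leq\log N}r(\beta^{-k})=\frac1{\log(1/\beta)}\int_1^{\log N}\frac{r(\lambda)}\lambda\dd\lambda+O(1).\]
Choose $G$ such that $r(x)=1/\log\log x$ for large $x$. The sum then diverges, so the process is conservative by the criterion of \cite{ADGO}.

In the notation of Section \ref{powertails}, $\psi(\lambda)/\lambda\geq\inf_x(r(x)+x/\lambda)$. Treating separately the cases $x\leq\lambda/\sqrt{\log\lambda}$ and $x>\lambda/\sqrt{\log\lambda}$, and using \eqref{psi}, we obtain for large $\lambda$
\[\frac{\phi(\lambda)}\lambda\geq r(\lambda)+\frac1{3\log\lambda\,\log\log\lambda}.\]
The last term is not integrable against $\mathrm d\lambda/\lambda$. By Theorem \ref{power}, the difference between $\sigma_N$ and the sum of quantiles tends to $+\infty$ almost surely.

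\subsection{Proof of Proposition \ref{counter}}

We build a process which imitates, on a sequence of scales, the critical model of Bramson \cite{Bramson}. Take $u_0=1/4$.

Consider first an auxiliary pair $(Z,W)$ of the following type. The variable $Z\geq2$ is bounded, with mean $m$, and $h'(u_0)>1$. The variable $W\geq0$ takes finitely many values, and $\Pp(W=0)=1/m$. Let $a$ be its smallest positive value. Since $1<m_k<m$, the definition of $\Sigma(N)$ still makes sense. We have $\log(1/u_k)\sim k\log m$, and
\[\E[e^{-\alpha(m_k)W};\ W>0]=1/m_k-1/m\]
is of order $u_k$. Hence $\alpha(m_k)\sim k\log m/a$, and $\Sigma(N)\sim a\log\log N$.

We now bound $\sigma_N$ from below. Set $p=1/N$ and $b_i:=U_p(ia)$, so that $b_{-1}=0$. The function $h$ is $m$-Lipschitz, and $h(u)\leq mu-u^2$ by \eqref{hsum}. Inequality \eqref{Up} remains valid and gives
\[b_i\leq p+h(b_i/m)+mb_{i-1},\qquad\text{hence}\qquad b_i^2\leq m^2(p+mb_{i-1}).\]
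By induction, $b_i\leq2m^3p^{2^{-i-1}}$. Now $\Pp(\sigma_N\leq ia)\leq b_i/(1-e^{-1})$. For $i=\lceil1.4\log\log N\rceil$ this tends to $0$, because $1.4\log2<1$. For every $j\geq1$ we can therefore find $N_j\geq j$, with $1/N_j\notin\{u_k;\ k\geq0\}$, such that
\begin{equation}\label{open}
\Sigma(N_j)>j\qquad\text{and}\qquad\Pp\big(\sigma_{N_j}>1.3\,\Sigma(N_j)\big)>1-1/j.
\end{equation}

These inequalities, together with $h'(u_0)>1$, persist in a neighborhood of the laws of $Z$ and $W$ for weak convergence. Indeed, $\Sigma(N_j)$ involves finitely many of the $u_k$, $m_k$ and $\alpha(m_k)$, which depend continuously on these laws. Moreover, given the first $N_j$ generations of the tree, $\sigma_{N_j}$ is a continuous function of finitely many ages.

Start from $Z_1=2$ and $W_1$ uniform on $\{0,1\}$. Suppose that $(Z_j,W_j)$ is a pair of the above type, with mean $2^j$. Choose $N_j$, and a closed neighborhood $\mathcal U_j$ of its law on which \eqref{open} holds. We take $\mathcal U_j$ of Prokhorov diameter at most $2^{-j}$, and contained in $\mathcal U_{j-1}$ when $j\geq2$. Define $W_{j+1}$ by moving half of the mass of $W_j$ at $0$ to the point $1/K$. Define $Z_{j+1}$ by adding $K$ to $Z_j$ with probability $2^j/K$. For a large integer $K$, the new pair is of the same type, with mean $2^{j+1}$, and lies in the interior of $\mathcal U_j$.

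The laws converge to those of a pair $(Z,W)$ which belongs to every $\mathcal U_j$. Both sequences are stochastically increasing, so $Z\geq2$, $\E[Z]=\infty$ and $\Pp(W=0)=0$. Since \eqref{open} holds for all $j$, the limiting process is conservative and $\sigma_N/\Sigma(N)$ does not tend to $1$ in probability. \qed

\medskip

We close with what is left open. Theorem \ref{main} determines the centering for every conservative process with infinite mean, through the solution of \eqref{eq}. Outside the settings of Theorems \ref{clock} and \ref{power}, we have an explicit formula only at first order, and only under \eqref{R}. We have not studied the generation of the $N$-th individual, nor dependence between the birth dates of siblings, two further questions raised in \cite{Kom}.

\begin{thebibliography}{99}

\bibitem{AK} E. Adriaans and J. Komj\'athy. Weighted distances in scale-free configuration models. \emph{J. Stat. Phys.} 173 (2018), 1082--1109.

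\bibitem{AKMS} G. Alsmeyer, K. Kolesko, M. Meiners and J. Stonner. Explosion of Crump-Mode-Jagers processes with critical immediate offspring. arXiv:2503.05476 (2025).

\bibitem{ADGO} O. Amini, L. Devroye, S. Griffiths and N. Olver. On explosions in heavy-tailed branching random walks. \emph{Ann. Probab.} 41 (2013), 1864--1899.

\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BHK} E. Baroni, R. van der Hofstad and J. Komj\'athy. Tight fluctuations of weight-distances in random graphs with infinite-variance degrees. \emph{J. Stat. Phys.} 174 (2019), 906--934.

\bibitem{BBL} J. Berestycki, N. Berestycki and V. Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010), 207--233.

\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} 25 (1997), 337--360.

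\bibitem{Bramson} M. Bramson. Minimal displacement of branching random walk. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 89--108.

\bibitem{Cohn} H. Cohn. Norming constants for the finite mean supercritical Bellman--Harris process. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 189--205.

\bibitem{Darling} D. A. Darling. The Galton--Watson process with infinite mean. \emph{J. Appl. Probab.} 7 (1970), 455--456.

\bibitem{Davies} P. L. Davies. The simple branching process: a note on convergence when the mean is infinite. \emph{J. Appl. Probab.} 15 (1978), 466--480.

\bibitem{Foucart} C. Foucart. A phase transition in the coming down from infinity of simple exchangeable fragmentation-coagulation processes. \emph{Ann. Appl. Probab.} 32 (2022), 632--664. arXiv:1605.07039.

\bibitem{Grey} D. R. Grey. Almost sure convergence in Markov branching processes with infinite mean. \emph{J. Appl. Probab.} 14 (1977), 702--716.

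\bibitem{Harris} T. E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.

\bibitem{Heyde} C. C. Heyde. Extension of a result of Seneta for the super-critical Galton--Watson process. \emph{Ann. Math. Statist.} 41 (1970), 739--742.

\bibitem{JK} J. Jorritsma and J. Komj\'athy. Weighted distances in scale-free preferential attachment models. \emph{Random Structures Algorithms} 57 (2020), 823--859.

\bibitem{Kom} J. Komj\'athy. Explosive Crump-Mode-Jagers branching processes. arXiv:1602.01657 (2016).

\bibitem{Neveu} J. Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes 1987}, 223--242. Birkh\"auser, 1988.

\bibitem{Schuh} H.-J. Schuh. Seneta constants for the supercritical Bellman--Harris process. \emph{Adv. Appl. Probab.} 14 (1982), 732--751.

\bibitem{SB} H.-J. Schuh and A. D. Barbour. On the asymptotic behaviour of branching processes with infinite mean. \emph{Adv. Appl. Probab.} 9 (1977), 681--723.

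\bibitem{Schweinsberg} J. Schweinsberg. A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity. \emph{Electron. Commun. Probab.} 5 (2000), 1--11.

\bibitem{Sev67} B. A. Sevast'yanov. On the regularity of branching processes. \emph{Math. Notes} 1 (1967), 34--40.

\bibitem{Sev70} B. A. Sevast'yanov. Necessary condition for the regularity of branching processes. \emph{Math. Notes} 7 (1970), 234--238.

\end{thebibliography}

\end{document}
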